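\documentclass[aps,prd,onecolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Os}{O^{*}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cW}{{\cal W}}

\begin{document}

\title{Complete short-distance expansion of the classical Casimir interaction
of perfectly conducting sphere and plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine to all orders the small-distance expansion of the high-temperature
Casimir energy of a perfectly conducting sphere of radius $R$ at distance $d$
from a perfectly conducting plate. The known $\ln^2(d/R)$ correction to the
proximity force approximation is the first term of a series in the powers
$(d/R)^{j+n\sqrt{m^2+1}}$, with integer $j,n,m$, multiplied by logarithms.
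We prove that the coefficient of $(d/R)^{\sqrt2}$ is nonzero, so that no
expansion in rational powers and logarithms exists. We give formulae for this
coefficient, for the constant term, and for all logarithmic terms through order
$d/R$. The derivation starts from the exact scattering formula in a bispherical
basis and includes bounds on all remainders.
\end{abstract}

\maketitle

\section{Introduction}

Most measurements of the Casimir force \cite{casimir,book} use a sphere of
radius $R$ at a distance $d\ll R$ from a plate. The data are usually analyzed
with the proximity force approximation (PFA) \cite{derjaguin}, which gives the
leading term for small aspect ratio $x=d/R$. The scattering formula
\cite{scat} is exact for all $x$, but the number of partial waves it involves
grows without bound as $x\to0$. Its small-distance expansion is therefore a
problem in its own right.

Two methods have been used to go beyond the PFA. One expands the scattering
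formula round trip by round trip \cite{bordag}. The other is the derivative
expansion (DE) of the energy in the slope of the surfaces \cite{DE}. At zero
temperature they agree on the first correction. At high temperature the DE
fails for a field with Neumann (N) boundary conditions (bc) \cite{foscoT}. The
cause is a gapless mode confined between the surfaces, whose effective action
was recently studied by Fosco and Mazzitelli \cite{foscozero}.

This failure affects the classical (high-temperature) interaction of perfect
conductors (P), which is the sum of an electrostatic part and a magnetostatic
part. The former obeys Dirichlet (D) bc for grounded conductors and Drude (Dr)
bc for isolated ones, and is known exactly \cite{BE,schoger}. The latter obeys
N bc and has no known exact solution. The same N problem gives the universal
attraction of dielectric bodies in salted water \cite{salt}. The numerical data
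of Ref.~\cite{antoine} suggested a $\ln^2x$ correction to the PFA. Bimonte
\cite{B17} derived this correction, finding that the energy in units of $-k_BT$
is
\be
\Phi^{\rm(P)}=\frac{\zeta(3)}{4x}-\frac1{16}\ln^2x+\cdots ,\label{old}
\ee
and observed that a fit to his numerical data required a further $\ln x$ term.
He also introduced a bispherical representation of the N energy, later extended
to two spheres \cite{B18}. The logarithmic corrections were studied again by a
saddle-point method in Ref.~\cite{henning}. To our knowledge, the form of the
expansion beyond these terms has not been determined.

In this paper we obtain the whole expansion. We show that the N energy has an
asymptotic series in the powers $x^{j+n\sqrt{m^2+1}}$, where $j,n\ge0$ and
$m\ge1$ are integers, with coefficients that are polynomials in $\ln x$.
Half-integer powers are absent. Irrational powers do occur: the lowest is
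$x^{\sqrt2}$, and we prove that its coefficient is strictly negative. The first
terms are given in Eqs.~(\ref{main})--(\ref{rho}).

The exponents have a simple origin. A field that is uniform across the gap
obeys $\nabla\cdot[(d+r^2/2R)\nabla\phi]=0$, where $r$ is the distance from the
axis. For $r\gg\sqrt{Rd}$ the solutions with azimuthal number $m$ behave like
$r^{-1\pm\sqrt{m^2+1}}$. The exponent for $m=1$ is known from potential flow
past a sphere touching a plane \cite{flow}, and from the concentration of the
electric field between insulators \cite{insul}. What is new here is the
appearance of these exponents in a fluctuation determinant, together with the
control of the sum over all $m$. Our treatment of that sum is close in spirit
to the singular asymptotics lemma of Br\"uning and Seeley \cite{BS}.

The plan is the following. In Sec.~II we write the energy as a sum of
tridiagonal determinants. In Sec.~III we expand these determinants, sum them,
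and state the result. In Sec.~IV we evaluate the first coefficients and compare
with published data. Sec.~V contains our conclusions.

\section{The classical energy as a sum of tridiagonal determinants}

For $k_BT\gg\hbar c/d$ the free energy is ${\cal F}=-k_BT\,\Phi$, with
$\Phi=-\frac12{\rm Tr}\ln(1-\hat M)$ and $\hat M$ the static round-trip
operator. We define $\mu>0$ by $\cosh\mu=1+x$, so that $\mu\simeq\sqrt{2x}$ at
small distances. For the bispherical multipole index $l$ we set
\[
\la=l+\tfrac12,\qquad t=\la\mu ,
\]
and we label sequences by $l$ or by $\la$, as convenient. With
$\delta\Phi=\Phi^{\rm(N)}-\Phi^{\rm(D)}$, the energies of grounded and isolated
perfect conductors are \cite{BE,B17,foscogr}
\be
\Phi^{\rm(P)}|_{\rm gr}=2\Phi^{\rm(D)}+\delta\Phi,\qquad
\Phi^{\rm(P)}=\Phi^{\rm(P)}|_{\rm gr}-\tfrac12\ln{\cal C},\label{split}
\ee
where
\[
\Phi^{\rm(D)}=-\sum_{l\ge0}\la\ln(1-e^{-2t}),\qquad
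{\cal C}=\sinh\mu\sum_{l\ge0}(\coth t-1).
\]
Only $\delta\Phi$ remains to be found.

Given a sequence $V(\la)\ge0$, let $H[V]$ be the symmetric tridiagonal matrix
with indices $l\ge m$ and elements
\[
H_{ll}=2\la+V(\la),\qquad H_{l-1,l}=-\sqrt{l^2-m^2}.
\]
For $0\le\kappa\le1$ define
\be
V_\kappa=2\la(\cosh\mu-1)+\sinh\mu\,[1+\kappa(\coth t-1)],\qquad
\Delta V=V_1-V_0 .
\ee
The exact formula for $\delta\Phi$ in Sec.~IV of Ref.~\cite{B17} reads, after a
diagonal similarity transformation that takes the matrix $B^{(m)}$ of that work
into $H[V_0]$,
\be
\delta\Phi=-\frac12f_0-\sum_{m\ge1}f_m,\qquad
f_m=\ln\det\left(1+\Delta V\,H[V_0]^{-1}\right).\label{start}
\ee
Since $H[V_0]$ is bounded below by a positive constant and $\Delta V$ is
summable, $e^{f_m}$ is the limit of the ratio of the leading minors of $H[V_1]$
and $H[V_0]$. The minor of $H[V]$ with rows $m,\dots,L-1$ equals $(L-m)!\,u_L$,
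where $u_{m-1}=0$, $u_m=1$ and
\be
\cL u=Vu,\qquad (\cL u)_l\equiv(l+1-m)u_{l+1}-(2l+1)u_l+(l+m)u_{l-1}.
\label{rec}
\ee

We shall need a few facts about $H[V]$ for $m\ge1$. Gaussian elimination from
the first row produces pivots $l+1+w^+(\la)$. Elimination from the last row of
a truncated matrix produces pivots $l+w^-(\la)$. They obey
\be
w^\pm(\la)=V(\la)+\varphi_{\la\mp1/2}\big(w^\pm(\la\mp1)\big),\qquad
\varphi_j(w)=\frac{jw+m^2}{j+w}.\label{ricc}
\ee
No initial value is needed for $w^+$, because $\varphi_m\equiv m$. The map
$\varphi_j$ sends $[m,\infty]$ into $[m,j]$. Hence the pivots and the diagonal
elements $G(\la)$ of $H^{-1}$ satisfy, for every truncation,
\be
m+V\le w^\pm\le V+\la+\tfrac12,\qquad
G=\frac1{w^++w^--V}\le\frac1{2m}.\label{G}
\ee
Moreover, $\varphi_j$ is a contraction:
\be
|\varphi_j(w)-\varphi_j(w')|=\frac{(j^2-m^2)|w-w'|}{(j+w)(j+w')}
\le\Big(1-\frac mj\Big)|w-w'|\qquad(w\ge m,\ w'\ge0).\label{lip}
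\ee
Since $\partial\ln\det H/\partial V(\la)=G(\la)$, any two nonnegative
potentials satisfy
\be
\left|\ln\frac{\det H[V']}{\det H[V]}\right|\le\frac1{2m}\sum_\la|V'-V| .
\label{stab}
\ee
We take $\mu\le1/4$ from now on. Then $\Delta V\le Ce^{-t}/\la$, and
Eq.~(\ref{stab}) gives
\be
0\le f_m\le Ce^{-m\mu/2}\ln(1/\mu).\label{crude}
\ee

\section{A short-distance expansion for $\delta\Phi$}

The limit $\mu\to0$ does not commute with the sums over $l$ and $m$, so we
shall have to split these sums into regions. It is convenient to let $\mu$ vary
in an interval $[\ep/4,\ep]$, and to choose the boundaries of the regions as
functions of $\ep$. We set $\tau=\ln^2(1/\ep)$, and write $X=\Os(Y)$ if
$|X|\le C\tau^C|Y|$ for all small $\ep$. Here and below $C$ is a constant that
may depend on the order of the expansion. We call a quantity \emph{negligible}
if it is smaller than every power of $\ep$, like $e^{-\tau}$. The following
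lemma shows that the dependence on the boundaries drops out.

\medskip
\noindent\textbf{Lemma.} \emph{Let ${\cal P}$ be the span of finitely many
functions $\mu^s\ln^q\mu$. Suppose that $|f|\le{\cal M}$ on $[\ep_0/4,\ep_0]$,
and that for each $\ep\le\ep_0$ there is $P_\ep\in{\cal P}$ with
$f-P_\ep={\cal M}\,\Os(\ep^N)$ on $[\ep/4,\ep]$. Then the coefficients of
$P_\ep$ with $s<N$ converge as $\ep\to0$. The function $P$ formed with their
limits satisfies $f-P={\cal M}\,\Os(\mu^N)$, with constants independent of $f$
and ${\cal M}$.}

\medskip
\noindent\emph{Proof.} Put $\ep_n=2^{-n}\ep_0$ and $P_n=P_{\ep_n}$; we may take
$P_0=0$. On $[\ep_n/4,\ep_n/2]$ we have $P_{n+1}-P_n={\cal M}\Os(\ep_n^N)$.
Rescale $\mu$ by $\ep_n$ and use the equivalence of norms in finite dimension.
It follows that the coefficient of $\mu^s\ln^q\mu$ in $P_{n+1}-P_n$ is
${\cal M}\Os(\ep_n^{N-s})$. For $s<N$ we sum these bounds from $n$ to $\infty$,
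and for $s\ge N$ from $0$ to $n-1$. In both cases the coefficient in $P_n-P$ is
${\cal M}\Os(\ep_n^{N-s})$, which gives the claimed estimate. The same
comparison applies to $P_\ep-P_n$ for $\ep_{n+1}\le\ep\le\ep_n$.
\hfill$\square$

\medskip
We shall also use Mellin summation \cite{mellin}. Let $F(v)$ be smooth for
$v>0$ and decay rapidly with its derivatives, and let it have an expansion in
$v^j$ and $v^j\ln v$ at $v=0$ that can be differentiated termwise. With
$\hat F(z)=\int_0^\infty v^{z-1}F\,dv$,
\be
\sum_{n\ge0}\frac{F((n+a)\mu)}{(n+a)^k}
=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\zeta(z+k,a)\,\hat F(z)\,
\mu^{-z}dz\qquad(k\ge1,\ a>0).\label{mellin}
\ee
Moving the contour to the left gives an expansion in integer powers of $\mu$
and logarithms. The poles lie at $z=1-k$ and at the poles $z=-j$ of $\hat F$.
If $F$ is smooth at $v=0$ and compactly supported, the remainder is bounded in
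terms of the length of the support and of finitely many derivatives of $F$.

\subsection{The axially symmetric modes}

For $m=0$ the solutions of Eq.~(\ref{rec}) are $u_l=\sinh t/\sinh(\mu/2)$ for
$V=V_1$ and $u_l=e^{l\mu}$ for $V=V_0$. We recover the result of
Ref.~\cite{B17}:
\be
-\tfrac12f_0=\tfrac12\ln(1-e^{-\mu})
=\tfrac12\ln\mu-\frac\mu4+\frac{\mu^2}{48}+O(\mu^4).\label{f0}
\ee
The term $-\mu/4$ is the only odd power in this expansion.

\subsection{Modes with fixed $m\ge1$}

In this subsection constants may depend on $m$. We write
$\nu=\nu_m=\sqrt{m^2+1}$, which is irrational.

\emph{Reduction to a Wronskian.} For two solutions of Eq.~(\ref{rec}) the
quantity
\[
\cW_l(u,y)=\frac{(l+1-m)!}{(l+m)!}\,(u_{l+1}y_l-u_ly_{l+1})
\]
is independent of $l$. For $V=V_0$ the recurrence gives a first-order equation
for the generating function, whose solution is
\[
\sum_{n\ge0}u^0_{m+n}z^n=(1-ze^\mu)^{-m-1}(1-ze^{-\mu})^{-m}.
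\]
Thus $u^0_l\simeq e^{l\mu}l^m/[m!\,(2\sinh\mu)^m]$ for $l\to\infty$.
Multiplying the generating function by $z^{m-l-1}$ and taking the residue at
$z=e^\mu$ gives a second solution. With $z=e^{\mu(1+\theta)}$ and a suitable
normalization, it is
\[
y^0=(-1)^{m-1}(m-1)!\ \mathop{\rm Res}_{\theta=0}\ e^{-t(1+\theta)}
\left[\frac{\sinh\mu}{\sinh(\mu+\mu\theta/2)}\right]^{m+1}
\left[\frac{\mu/2}{\sinh(\mu\theta/2)}\right]^m .
\]
This is $e^{-t}$ times a monic polynomial in $t$ of degree $m-1$, with
coefficients analytic in $\mu^2$. We write $y^0=\sum_k\mu^{2k}y^0_k(t)$.

Now let $V\ge0$ differ from $V_0$ by a summable sequence. Let $u$ be the
solution with $u_{m-1}=0$, $u_m=1$, and let $y$ be a solution with
$y/y^0\to1$ as $l\to\infty$. Evaluating the Wronskian at $l\to\infty$ we get
\be
\frac{\det H[V]}{\det H[V_0]}=\frac{\cW(u,y)}{\cW(u^0,y^0)}
=m!\left(\frac{2\sinh\mu}\mu\right)^{m-1}e^{\mu/2}\,\cW(u,y).\label{wr}
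\ee

\emph{Outer solution.} On functions of $t$ we have
$\cL=2\la[\cosh(\mu\partial_t)-1]+(1-2m)\sinh(\mu\partial_t)$. Therefore
$\mu^{-1}(\cL-V_1)=\sum_k\mu^{2k}L_k$, with
\[
L_k=\frac{2t\,(\partial_t^{2k+2}-1)}{(2k+2)!}
+\frac{(1-2m)\,\partial_t^{2k+1}-\coth t}{(2k+1)!}.
\]
Define functions $y_k(t)$ by $\sum_{j\le k}L_jy_{k-j}=0$, with the condition
that $\eta_k=y_k-y^0_k$ and its derivatives are $O(t^Ce^{-3t})$ for
$t\to\infty$. They exist by variation of constants from infinity: the
homogeneous solutions of $L_0$ behave like $t^me^t$ and $t^{m-1}e^{-t}$, and
the source in the equation for $\eta_k$ is $O(t^Ce^{-3t})$. In particular
$y_0=t^m\cK(t)$, where
\be
t^2\cK''+t\cK'=(m^2+t^2+t\coth t)\,\cK,\qquad
\cK\simeq e^{-t}/t\quad(t\to\infty).\label{ode}
\ee
Let $\cI_\pm=t^{\pm\nu}[1+O(t^2)]$ be the Frobenius solutions of this equation,
which are $t^{\pm\nu}$ times even power series. We define $\beta_\pm$ by
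\be
\cK=\beta_-\cI_-+\beta_+\cI_+ .\label{beta}
\ee
The coefficient on the right of Eq.~(\ref{ode}) is positive. Hence $\cK$ is
positive and decreasing, $\cI_+$ is positive and increasing, and
$\beta_-=t(\cI_+'\cK-\cI_+\cK')/2\nu>0$.

The Frobenius method gives the behavior of all $y_k$ at small $t$:
\be
\mu^{2k}y_k=\sum_\pm t^{m\pm\nu}\sum_{i\ge0}c^\pm_{ik}(\ln t)\,t^{2i}\la^{-2k},
\qquad c^\pm_{00}=\beta_\pm,\qquad\deg c^\pm_{ik}\le\min(i,k).\label{frob}
\ee
To check the bound on the degree of the polynomials $c^\pm_{ik}$, note that
\be
\la\cL\la^p=p(p-2m)\la^p+\ell(p)\la^{p-2}+\cdots,\qquad
\ell(p)=\tfrac1{12}p(p-1)(p-2)(p-1-4m),\label{mono}
\ee
while $\la V_1=1+\frac43t^2+\frac16t^2\la^{-2}+\cdots$ is a power series in
$t^2$ and $t^2\la^{-2}$. With $\partial=d/d\ln t$, the equation for $c^\pm_{ik}$
is therefore
\[
[\partial+2(i-k)]\,[\partial+2(i-k)\pm2\nu]\,c^\pm_{ik}
=\text{terms in }c^\pm_{i'k'}\text{ with }i'\le i,\ k'\le k,\ (i',k')\ne(i,k).
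\]
Since $\nu$ is irrational, solving it raises the degree only when $i=k$, and
then by one.

\emph{Matching.} Fix a large integer $K$, and put
$l_1=\lfloor\ep^{-1/2}\rfloor$ and $\tilde y=y^0+\sum_{k<K}\mu^{2k}\eta_k$.
Uniformly for $l\ge l_1$ we have $\tilde y=y_0[1+o(1)]>0$. By Taylor's theorem
and Eq.~(\ref{frob}), the residual $r=(\cL-V_1)\tilde y/\tilde y$ is
$\Os(\la^{-2K-1})$ for $t\le1$ and $O(\mu^{2K+1}e^{-t})$ for $t\ge1$.

Let $\tilde V=V_1$ for $l\le l_1$ and $\tilde V=V_1+r$ for $l>l_1$. This
potential is positive, because $V_1\ge\max(1/\la,\mu)$. For $l>l_1$ the
sequence $\tilde y$ solves the recurrence with potential $\tilde V$ exactly,
and $\sum|\tilde V-V_1|=\Os(\ep^K)$. Eqs.~(\ref{stab}) and (\ref{wr}) give
\be
e^{f_m}=m!\left(\frac{2\sinh\mu}\mu\right)^{m-1}e^{\mu/2}\,
\cW_{l_1}(u,\tilde y)\,[1+\Os(\ep^K)],\label{match}
\ee
where $u$ is computed with $V_1$. By Eq.~(\ref{crude}), $e^{f_m}\le\mu^{-C}$
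with $C$ independent of $K$, so the absolute error can be made smaller than any
given power of $\ep$.

Next we expand the Wronskian. The number $u_l$ is a polynomial in the
$V_1(\la')$, $\la'<\la$, with nonnegative coefficients, since these are
proportional to principal minors of $H[0]$. In the complex disk $|\mu|\le1/l$
each $V_1(\la')$ is analytic in $\mu^2$ and bounded by $C/\la'$.
Eq.~(\ref{stab}) then gives $|u_l|\le Cl^C$ in that disk, so the Taylor
remainder of order $n$ is $O(l^C(l\mu)^n)$. For $\tilde y$ we use
Eq.~(\ref{frob}). Since $l_1\mu\le\ep^{1/2}$, both series can be truncated with
an error smaller than any given power of $\ep$. The Lemma now yields
\be
e^{f_m}\sim m!\left(\frac{2\sinh\mu}\mu\right)^{m-1}e^{\mu/2}
\sum_\pm\mu^{m\pm\nu}\sum_{i\ge0}\mu^{2i}\,p^\pm_i(\ln\mu),\qquad
\deg p_i^\pm\le i.\label{fixed}
\ee
Each coefficient is the limit for $l\to\infty$ of the corresponding coefficient
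in $\cW_l(u,\tilde y)$, for $K$ large enough.

\emph{Inner solution.} To compute the first coefficients we need $u$ at
$\mu=0$, where $V_1=1/\la$. For $U(z)=\sum_nu_{m+n}z^n$ the recurrence becomes
\[
\left(z\partial_z+m+\tfrac12\right)\left[(1-z)^2U'-(2m+1)(1-z)U\right]=U .
\]
This is a hypergeometric equation for $(1-z)^{2m+1}U$ in the variable
$z/(z-1)$, and
\be
U=(1-z)^{-2m-1}\,{}_2F_1\Big(m+\nu,m-\nu;m+\tfrac12;\frac z{z-1}\Big).
\ee
(Up to normalization, the $u_l$ are particular Wilson polynomials
\cite{wilson}.) The function $U$ is analytic off the cut $[1,\infty)$. The
connection formula for ${}_2F_1$ at infinite argument and Darboux's method
\cite{dlmf} give the complete large-$l$ expansion
\be
u_l\sim\alpha(\nu)Y^++\alpha(-\nu)Y^-,\qquad
\alpha(\nu)=\frac{2^{2\nu-1}\,\Gamma(m+\frac12)\,\Gamma(\nu)}
{\sqrt\pi\,\Gamma(m+\nu)\,\Gamma(m+\nu+1)}.\label{alpha}
\ee
Here $Y^\pm=\la^{m\pm\nu}[1+O(\la^{-2})]$ are the formal power-series solutions
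of the recurrence at $\mu=0$. They are unique because $\nu$ is irrational, and
so the terms of Eq.~(\ref{frob}) with $i=0$ add up to
$\beta_\pm\mu^{m\pm\nu}Y^\pm$. Since $\cW(Y^+,Y^-)=2\nu$, we find
\[
p_0^-=2\nu\,\alpha(\nu)\beta_->0,\qquad p_0^+=-2\nu\,\alpha(-\nu)\beta_+ .
\]

In the same way, the coefficient of $\ln\mu$ in $p_1^-/p_0^-$ equals the
coefficient $\omega$ of $\ln t$ in $c^-_{11}/\beta_-$. Put $n=-\nu$ and
$p=m+n$. Eq.~(\ref{mono}) gives $c^-_{10}=\beta_-/[3(n+1)]$,
$c^-_{01}=\beta_-\ell(p)/[4(n-1)]$, and
\[
2n\,\omega=\frac16+\frac13\left[\frac{\ell(p)}{n-1}
-\frac{\ell(p+2)}{n+1}\right].
\]
Since $2m=p-1/p$ and $2n=p+1/p$, both quotients in the bracket equal
$-p(p^2-4)/6$. Hence $\omega=-1/(12\nu)$.

Taking the logarithm of Eq.~(\ref{fixed}), we conclude that $f_m-\mu/2$ has an
asymptotic expansion in the powers $\mu^{2j+2n\nu}$, with integers $j,n\ge0$,
multiplied by polynomials in $\ln\mu$. It begins with
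\be
f_m=(m-\nu)\ln\mu+a_m+\frac\mu2+\mu^2\Big(b_m-\frac{\ln\mu}{12\nu}\Big)
+\rho_m\mu^{2\nu}+O(\mu^4\ln^2\mu),\label{fm}
\ee
where
\be
a_m=\ln\left[2^m\,m!\;\nu\,\alpha(\nu)\,\beta_-\right],\qquad
\rho_m=-\frac{\alpha(-\nu)\,\beta_+}{\alpha(\nu)\,\beta_-},\qquad
b_m=\frac{m-1}6+\frac{p_1^-(0)}{p_0^-}.\label{am}
\ee

\subsection{Modes with large $m$}

To sum over $m$ we need two estimates that are uniform in $m$. In this
subsection no constant depends on $m$. Put $h=1/\la$. For $V=V_\kappa$,
Eq.~(\ref{ricc}) can be written as
\be
\la\,[w^\pm(\la)-w^\pm(\la\mp1)]
+\frac{w^\pm(\la\mp1)^2-m^2}{1+h\,[w^\pm(\la\mp1)\mp\frac12]}=Q(h,t),
\label{ricc2}
\ee
\[
Q(h,t)=\la V_\kappa=\frac{2(\cosh ht-1)}{h^2}
+\frac{\sinh ht}{ht}\,[\,t+\kappa\,t(\coth t-1)] .
\]
The function $Q$ is even in $h$ and analytic at $t=0$. Its derivatives grow at
most polynomially in $t$ as long as $ht=\mu$ is bounded.

\subsubsection{Expansion in $1/m$}

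Fix $\delta>0$ and an integer $K$, and let $m>\ep^{-\delta}$. We use the
variables $\xi=m/\la$ and $t$, so that $h=\xi/m$ and
$\la\partial_\la=t\partial_t-\xi\partial_\xi$. Insert
\[
\tilde w^\pm=m+\sum_{k=1}^Km^{-k}\,\omega_k^\pm(\xi,t)
\]
in Eq.~(\ref{ricc2}), clear the denominator, and expand in $1/m$. At lowest
order $\omega^\pm_1=(1+\xi)Q(0,t)/2$. At each higher order, $2\omega_k^\pm$ is
given explicitly by the previous terms and their derivatives. Thus every
$\omega^\pm_k$ is a polynomial in $\xi$, whose coefficients are analytic for
$t\ge0$ and grow at most polynomially, together with their derivatives.

For $t\le\tau$ we have $\tilde w^\pm\ge0$, and $\tilde w^\pm$ satisfies
Eq.~(\ref{ricc}) up to a residual bounded by ${\cal R}/\la$, with
${\cal R}=\Os(m^{-K})$. By Eq.~(\ref{lip}), the error
$E=|w^\pm-\tilde w^\pm|$ obeys
\[
E(\la)\le\frac{\cal R}\la+\Big(1-\frac m{\la\mp1/2}\Big)E(\la\mp1).
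\]
For $w^+$, induction from $l=m$ gives $E\le{\cal R}/m$. For $w^-$ we start at
$t\simeq\tau$, where $E=\Os(1/\ep)$ by Eq.~(\ref{G}). This initial error is
damped by a factor $e^{-m/3}$ by the time $t=\tau/2$, and so becomes
negligible. Hence $E=\Os(m^{-K})$ for $t\le\tau/2$ in both cases.

The substitution $(m,h,w)\to(-m,-h,-w)$, at fixed $\xi$ and $t$, exchanges the
two equations (\ref{ricc2}). Therefore $\omega_k^-=(-1)^{k+1}\omega_k^+$, and
the expansion of $G$ contains only odd powers of $1/m$:
\[
G=\frac1{2m}-\frac{Q(0,t)}{4m^3}+\cdots .
\]
We insert it in $f_m=\int_0^1d\kappa\sum_\la\Delta V\,G$, where the terms with
$t>\tau/2$ are negligible. The result is
\[
f_m=\sum_{k\,{\rm odd},\,k\le K}m^{-k}\sum_{\la>m}\frac{g_k(m/\la,\la\mu)}\la
+\Os(m^{-K}).
\]
The $g_k(\xi,t)$ are polynomials in $\xi$ with analytic, exponentially decaying
coefficients. The first two are
\[
g_1=\frac t2(\coth t-1),\qquad
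g_3=t(\coth t-1)\left[\frac{\xi^2t^2}{12}-\frac{t^2}4
-\frac t8(\coth t+1)\right].
\]
With $v=m\mu$, the sum over $\la$ is a midpoint sum, with step $1/m$, for the
integral of $\psi(\sigma)=g_k(1/\sigma,\sigma v)/\sigma$ over $\sigma\ge1$. By
the Euler--Maclaurin formula it equals
$\int_1^\infty\psi\,d\sigma+\psi'(1)/(24m^2)+\cdots$, with only even powers of
$1/m$. The remainder is uniform in $v$, because
$|\psi^{(n)}|\le C\sigma^{-n-1}$. We obtain
\be
f_m=\sum_{k\,{\rm odd},\,k\le K}\frac{F_k(m\mu)}{m^k}+\Os(m^{-K}).\label{wkb}
\ee
Each $F_k$ is a sum of derivative terms, analytic in $v$, and of integrals
$v^i\int_v^\infty g(t)\,t^{-i-1}dt$ with $g$ analytic. So $F_k$ decays
exponentially, and near $v=0$ it is an analytic function plus $\ln v$ times an
analytic function. Explicitly,
\begin{align}
F_1&=-\tfrac12\ln(1-e^{-2v})
=-\tfrac12\ln2v+\frac v2-\frac{v^2}{12}+O(v^4),\label{F1}\\
F_3&=\frac{v^2}6F_1-\frac{v^2}{48\sinh^2v}
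-\frac14\int_v^\infty\left[t^2(\coth t-1)+\frac t{2\sinh^2t}\right]dt
\nonumber\\
&=\frac{\ln2v}8-\frac7{48}-\frac{\zeta(3)}8
+v^2\left(\frac19-\frac{\ln2v}{12}\right)+O(v^4).\label{F3}
\end{align}

\subsubsection{Dependence on $m$ of the remainder at fixed $m$}

We claim that for each integer $N$ there are $m_0\ge N$ and $C$ such that
\be
f_m=\big(\text{terms of order $\mu^s$, $s<N$, of the expansion in
Sec.~III\,B}\big)+\Os(m^C\mu^N)\qquad(m\ge m_0).\label{unif}
\ee
To prove this, write $f_m=\sum_\la\Lambda(\la)$, where $\Lambda$ is the
logarithm of the ratio of the pivots $l+1+w^+$ for $\kappa=1$ and for
$\kappa=0$. We set $\Lambda=0$ for $\la<m$, and examine three ranges of $\la$.

\emph{Large $t$.} Since $2\la+V_0=(l+1)e^\mu+le^{-\mu}$, induction shows that
both pivots are at least $(l+1)e^\mu$. Their difference $D_l$ therefore obeys
$0\le D_l\le\Delta V+e^{-2\mu}D_{l-1}$. This gives
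$0\le\Lambda\le Ce^{-t}\ln(4\la)/\la$. With negligible error we may thus
multiply $\Lambda$ by $\chi(t/\tau)$, where $\chi$ is smooth, equals one on
$[0,\frac12]$, and vanishes beyond 1.

\emph{Small $t$.} For complex $|\mu|\le1/\la$ we have
$|V_\kappa(\la')|\le C/\la'$ for all $\la'\le\la$. Using
$\varphi_l(w)-m=(l-m)(w-m)/(l+w)$, induction gives $|w^+-m|\le1$, provided that
$m_0$ is large enough. So $\Lambda$ is analytic and uniformly bounded in this
disk, and its Taylor remainder of order $n$ is $O((\la\mu)^n)$ for
$\la\mu\le\frac12$.

\emph{Large $\la$ and $t\le\tau$.} Take $K=2N$ and $m_0>K$. Insert
$\tilde w=\sum_{k<K}\la^{-k}W_k(t)$ in Eq.~(\ref{ricc2}) for $w^+$, and expand
in $h$ at fixed $m$ and $t$. We get
\[
tW_0'+W_0^2=m^2+Q(0,t),\qquad tW_k'+(2W_0-k)W_k=J_k ,
\]
where $J_k$ is a polynomial in $m$, the Taylor coefficients of $Q$, and the
previous $W_j$ and their derivatives. We choose the solutions analytic at
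$t=0$, with $W_0(0)>0$. Then $m\le W_0\le[m^2+Q(0,t)]^{1/2}$, because $Q(0,t)$
is nonnegative and increasing.

Each of the remaining functions and derivatives $X=W_k^{(n)}$ satisfies an
equation $tX'+(2W_0-k+n)X=J$, where $J$ involves only quantities that come
earlier in the induction. Here $2W_0-k+n\ge1$. Evaluating the equation at a
maximum of $|X|$ on $[0,\tau]$ shows that $\sup|X|\le\sup|J|$. All these
functions are therefore $\Os(m^C)$.

It follows that for $\la\ge(m\tau)^C$ we have $\tilde w\ge0$, and the residual
in Eq.~(\ref{ricc}) is $\Os(m^C\la^{-K-1})$. For smaller $\la$, Eq.~(\ref{G})
gives $|w^+-\tilde w|=\Os(m^C\la^{-K})$, with a larger $C$. This bound
propagates to all $\la$ with $t\le\tau$, by Eq.~(\ref{lip}) and the inequality
$(1-m/\la)(\la-1)^{-K}\le(1-1/\la)\la^{-K}$, valid for $m>K$. Consequently
\[
\Lambda(\la)=\sum_{k=1}^K\la^{-k}\Lambda_k(\la\mu)+\Os(m^C\la^{-K-1}),
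\]
where the $\Lambda_k$ are smooth on $[0,\tau]$, with derivatives $\Os(m^C)$.

Combining the three ranges, we have
\[
f_m=\sum_{\la<\ep^{-1/2}}\Big[\Lambda(\la)
-\sum_k\frac{\Lambda_k(\la\mu)}{\la^k}\Big]
+\sum_k\sum_\la\frac{\Lambda_k(\la\mu)\,\chi(\la\mu/\tau)}{\la^k}
+\Os(m^C\ep^N).
\]
In the first sum we use Taylor's formula with remainder of order $2N+1$. In the
second we use Eq.~(\ref{mellin}) with $a=\frac12$. Both sums are then
combinations of $\mu^j$ and $\mu^j\ln\mu$ up to $\Os(m^C\ep^N)$. The Lemma,
with ${\cal M}=Cm^C$, gives an expansion with the remainder claimed in
Eq.~(\ref{unif}). By uniqueness, its coefficients are those of Sec.~III\,B.

\subsection{The sum over $m$}

Fix $N$, and take $m_0$ and $C\ge N$ as in Eq.~(\ref{unif}). Put
$\delta=1/(C+1)$ and $m_1=\ep^{-\delta}$, and then choose $K>1+N/\delta$.
Define
\[
S_k(\mu)=\sum_{m\ge1}\frac{F_k(m\mu)}{m^k}.
\]
In the sums below $k$ is odd. By Eqs.~(\ref{crude}) and (\ref{wkb}),
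\be
\sum_{m\ge1}f_m=\sum_{k\le K}S_k
+\sum_{m\le m_1}\Big[f_m-\sum_{k\le K}\frac{F_k(m\mu)}{m^k}\Big]+\Os(\ep^N).
\ee
The $S_k$ have complete expansions by Eq.~(\ref{mellin}). We expand each
bracket up to order $\mu^N$, using Sec.~III\,B for the finitely many $m<m_0$
and Eq.~(\ref{unif}) for the others. The total error is
$\Os(m_1^{C+1}\ep^N)=\Os(\ep^{N-1})$. Since $N$ is arbitrary, the Lemma shows
that $\sum_mf_m$ has a complete asymptotic expansion.

The Lemma also gives the coefficients. Let $[X]_s$ be the polynomial in
$\ln\mu$ that multiplies $\mu^s$ in the expansion of $X$. Then
\be
\Big[\sum_{m\ge1}f_m\Big]_s=\sum_{k\le s+1}[S_k]_s
+\sum_{m\ge1}\Big[f_m-\sum_{k\le s+1}\frac{F_k(m\mu)}{m^k}\Big]_s ,
\label{coef}
\ee
and the series on the right converges. We have dropped the terms with $k>s+1$.
For them $[S_k]_s$ is the convergent sum of the $[F_k(m\mu)/m^k]_s$, so they
cancel.

It remains to show that odd powers of $\mu$ are absent from $\delta\Phi$. Let
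$s$ be odd. By Sec.~III\,B, $[f_m]_s$ equals $\frac12$ for $s=1$ and vanishes
otherwise. The terms of the series in Eq.~(\ref{coef}) are then polynomials in
$m$ and $\ln m$, and convergence forces them to vanish. So no $F_k$ with
$k\le s$ contains $v^s$ or $v^s\ln v$, apart from the term $v/2$ in $F_1$. The
pole of $\zeta(z+k)$ lies at the even integer $z=1-k$ and does not contribute.
The only odd power in $\sum_mf_m$ is therefore $\zeta(0)\mu/2=-\mu/4$. In
Eq.~(\ref{start}) it cancels against the odd term of Eq.~(\ref{f0}).

\subsection{The energy at small distances}

We now evaluate the first terms of Eq.~(\ref{coef}). The Mellin transform of
$F_1$ is $2^{-z-1}\Gamma(z)\zeta(z+1)$. The residues in Eq.~(\ref{mellin}) give
\[
S_1=\frac14(\ln2\mu-\gamma)^2+\frac{\pi^2}{24}-\frac{\gamma^2}2-\gamma_1
-\frac\mu4+\frac{\mu^2}{144}+O(\mu^4).
\]
Here $\gamma$ is Euler's constant and $\gamma_1=-0.0728\ldots$ is the first
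Stieltjes constant. By Eq.~(\ref{F3}), the triple pole at $z=-2$ gives
\[
[S_3]_2=\frac{\ln^2\mu}{24}-\Big(\frac19+\frac{\gamma-\ln2}{12}\Big)\ln\mu
+\sigma_3 ,
\]
where $\sigma_3$ is the part of the residue that is free of logarithms.
Combining these formulae with Eqs.~(\ref{f0}) and (\ref{fm}), we arrive at our
main result.

\medskip
\noindent\textbf{Theorem.} \emph{For $\mu\to0$, $\delta\Phi$ has an asymptotic
expansion to all orders in the powers $\mu^{2j+2n\nu_m}$, where
$\nu_m=\sqrt{m^2+1}$ and $j,n\ge0$, $m\ge1$ are integers. The coefficients are
polynomials in $\ln\mu$, determined by Eqs.~(\ref{start}), (\ref{f0}) and
(\ref{coef}). The expansion begins with}
\be
\delta\Phi=-\frac14\ln^2\mu+A_1\ln\mu+A_0
+\mu^2\Big(-\frac1{24}\ln^2\mu+B_1\ln\mu+B_0\Big)
-\rho_1\,\mu^{2\sqrt2}+O(\mu^4\ln^2\mu),\label{main}
\ee
\emph{where, with $a_m$ and $b_m$ as in Eq.~(\ref{am}),}
\begin{align}
A_1&=\frac{1+\gamma-\ln2}2-\sum_{m\ge1}\Big(m+\frac1{2m}-\nu_m\Big),
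\label{A1}\\
A_0&=\frac{\gamma^2}2+\gamma_1-\frac{\pi^2}{24}-\frac{(\gamma-\ln2)^2}4
-\sum_{m\ge1}\Big(a_m+\frac{\ln2m}{2m}\Big),\label{A0}\\
B_1&=\frac19+\frac{\gamma-\ln2}{12}
-\frac1{12}\sum_{m\ge1}\Big(\frac1m-\frac1{\nu_m}\Big),\label{B1}\\
B_0&=\frac1{72}-\sigma_3
-\sum_{m\ge1}\Big(b_m+\frac m{12}+\frac{\ln2m}{12m}-\frac1{9m}\Big),
\label{B0}\\
\rho_1&=2^{-4\sqrt2}\,\frac{\Gamma(2+\sqrt2)}{\Gamma(2-\sqrt2)}\,
\left.\frac{\beta_+}{\beta_-}\right|_{m=1}>0 .\label{rho}
\end{align}

Only the inequality in Eq.~(\ref{rho}) is still to be proved. We know that
$\beta_->0$, so we must show that $\beta_+>0$ for $m=1$. With $\nu=\sqrt2$, the
function $S=t^\nu\cI_-$ satisfies
\[
(t^{1-2\nu}S')'=t^{1-2\nu}\,q\,S,\qquad
q=1+\frac{t\coth t-1}{t^2},\qquad 1<q\le\frac43 .
\]
Near zero $S=1+ct^2+O(t^4)$, with $c=1/[3(1-\nu)]<0$. The function
$t^{1-2\nu}(S'-2ct)$ vanishes at $t=0$, because $\nu<2$, and its derivative is
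$t^{1-2\nu}(qS-\frac43)$. As long as $0<S\le1$ this derivative is nonpositive.
Hence $S'\le2ct<0$ and $S\le1+ct^2$, so $S$ must vanish at some point $t_0$.
At that point Eq.~(\ref{beta}) gives $\beta_+=\cK(t_0)/\cI_+(t_0)>0$. This
completes the proof of the Theorem.

The energy of the conductors follows from Eq.~(\ref{split}) and the known
expansions \cite{BE}
\begin{align*}
\Phi^{\rm(D)}&=\frac{\zeta(3)}{4\mu^2}-\frac{\ln\mu}{24}-\frac{\zeta'(-1)}2
-\frac{\ln2}{12}+\frac{7\mu^2}{5760}+O(\mu^4),\\
{\cal C}&=\frac{\sinh\mu}\mu\Big[\ln\frac2\mu+\gamma+\frac{\mu^2}{72}
+O(\mu^4)\Big].
\end{align*}
Both continue in even powers of $\mu$. For grounded conductors we obtain
\be
\begin{split}
\Phi^{\rm(P)}|_{\rm gr}={}&\frac{\zeta(3)}{2\mu^2}-\frac14\ln^2\mu
+\Big(A_1-\frac1{12}\Big)\ln\mu+A_0-\zeta'(-1)-\frac{\ln2}6\\
&+\mu^2\Big(-\frac1{24}\ln^2\mu+B_1\ln\mu+B_0+\frac7{2880}\Big)
-\rho_1\,\mu^{2\sqrt2}+O(\mu^4\ln^2\mu).
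\end{split}\label{final}
\ee
For isolated conductors one adds $-\frac12\ln{\cal C}$, which contains no
irrational powers.

The ratio $\mu^2/2x=1-x/6+\cdots$ is analytic in $x$. The expansion can
therefore be rewritten in the powers $x^{j+n\nu_m}$, as stated in the
Introduction. The first two terms of Eq.~(\ref{final}) reproduce
Eq.~(\ref{old}). The lowest irrational term, for grounded or isolated
conductors and for the N field alone, is $-\rho_1(2x)^{\sqrt2}$.

The expansion may be differentiated to give the force and its gradient. Indeed,
in the spherical basis the elements of $\hat M$ for N or D bc are nonnegative
multiples of powers of $1/(1+x)$ \cite{B17}. So $\Phi^{\rm(N)}$ and
$\Phi^{\rm(D)}$ are power series in $1/(1+x)$ with nonnegative coefficients,
and by Cauchy's estimate their $n$th derivatives are $O(x^{-n-1})$. A remainder
${\cal R}=O(x^N)$ then has ${\cal R}''=O(x^{-3})$. The inequality
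$|{\cal R}'|\le2\sup|{\cal R}|/\Delta+\Delta\sup|{\cal R}''|$, on an interval
of length $\Delta=x^{(N+3)/2}$, gives ${\cal R}'=O(x^{(N-3)/2})$. Since $N$ is
arbitrary, termwise differentiation is justified, and the argument can be
repeated. In particular, the force gradient contains a term proportional to
$x^{\sqrt2-2}$, which diverges at contact.

\section{Numerical values of the coefficients}

The numbers in this section were evaluated by hand. They carry no rigorous
error bounds and play no role in the proofs. The elementary series in
Eqs.~(\ref{A1}) and (\ref{B1}) give
\[
A_1\simeq0.3330,\qquad B_1\simeq0.0696 .
\]
The constants $\beta_\mp=\pm t(\cI_\pm'\cK-\cI_\pm\cK')/2\nu$ can be evaluated
at $t=2$. There the Frobenius series converge well, while $\cK$ is obtained
from the elementary solution $t^{-m}y_0^0$ by treating $\coth t-1<0.04$ as a
perturbation. We find $\beta_-\simeq0.5658$ and $\beta_+\simeq0.355$ for $m=1$,
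and $\beta_-\simeq1.1758$ for $m=2$. Thus
\[
\rho_1\simeq0.025,\qquad -\rho_1(2x)^{\sqrt2}\simeq-0.066\,x^{\sqrt2}.
\]
The first two terms of the series in Eq.~(\ref{A0}) are $-0.0632$ and
$-0.0070$. Keeping only these, we get $A_0\simeq-0.251$.

Ref.~\cite{B17} reports $\delta\Phi=-3.07737$ at $x=2\times10^{-3}$, in
agreement with the data of Ref.~\cite{antoine}. At this point the leading term
$-\frac1{16}\ln^2x$ equals $-2.41$, and the integral approximation of
Ref.~\cite{B17} gives $-3.068$. With the values above, and no fitted parameter,
Eq.~(\ref{main}) gives $-3.078$. We have omitted the term
$B_0\mu^2\simeq0.004\,B_0$, which we did not evaluate. The comparison therefore
tests $A_1$ and $A_0$, but it is not sensitive to $\rho_1$.

\section{Conclusions}

We have found the complete small-distance expansion of the classical Casimir
energy of a perfectly conducting sphere and plate, and of its Neumann part.
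Each azimuthal sector $m\ge1$ carries its own exponent $\sqrt{m^2+1}$, and the
sum over sectors produces the squared logarithms. The term of order
$(d/R)^{\sqrt2}$ is nonzero. No scheme that produces only rational powers of
$d/R$ and logarithms can therefore reproduce the energy to all orders. The term
is too small to be measured at present, but it should be included when
high-precision numerical data are fitted.

Some questions remain open. The series is asymptotic, and we make no claim
about its convergence. The constants $A_0$, $B_0$ and $\rho_1$ are expressed
through solutions of ordinary differential equations, not in closed form. We
have not shown that $\rho_m\neq0$ for $m\ge2$. Finally, we have treated only
the sphere and the plate. For surfaces with unequal principal curvatures, the
gap equation of Sec.~I suggests exponents that vary continuously with the ratio
of the curvatures.

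\end{document}
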